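\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\spn}{\mathsf{span}}

\title[Hindrances from wasteful common independent sets]{A short construction of hindrances from wasteful common independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05B35. Secondary 05C63.}

\begin{document}
\begin{abstract}
Hindrances are the obstructions that appear in Aharoni and Ziv's formulation of the Matroid Intersection Conjecture. Jo\'o proved that a pair $(M,N)$ of finitary matroids has a hindrance whenever some common independent set $I$ satisfies $r(M/I)<r(N/I)$.

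We give a short, self-contained proof of this theorem. The popularity matroid, $\triangle$-systems and stationary sets of the original argument are replaced by the minimization of a finite rank.
\end{abstract}
\maketitle

\section{Introduction}
Aharoni \cite{aharoni} extended K\"onig's Duality Theorem to bipartite graphs of arbitrary size. The Matroid Intersection Conjecture of Nash-Williams asks for the same extension of Edmonds' intersection theorem. It predicts that for any two finitary matroids $M$ and $N$ on a set $E$, some common independent set splits into parts $I_M$ and $I_N$ with $\spn_M(I_M)\cup\spn_N(I_N)=E$.

Call $H\subseteq E$ an \emph{$(M,N)$-hindrance} if, in the contraction $N.\spn_M(H)$, the set $H$ is independent and fails to span. The pair $(M,N)$ is \emph{hindered} if it has a hindrance. Aharoni and Ziv introduced these notions and gave the conjecture the following equivalent form.

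\begin{conjecture}[{\cite[Conjecture 3.3]{aharoniziv}}]
Either $(M,N)$ is hindered or some spanning set of $N$ is independent in $M$.
\end{conjecture}

Jo\'o settled the countable case in \cite{joocountable}. For uncountable bipartite graphs, Aharoni's proof uses `popular' vertices, at which many otherwise disjoint alternating paths end. Jo\'o applied that technique to obtain hindrances from wasteful linkages in digraphs \cite{joolinkage}, and then developed a version for matroids in order to prove the following.

\begin{theorem}[{Jo\'o \cite[Theorem 1.2]{joowasteful}}]\label{thm: main}
Let $M$ and $N$ be finitary matroids on the same set. If some common independent set $I$ satisfies $r(M/I)<r(N/I)$, then $(M,N)$ is hindered.
\end{theorem}

The only earlier proof we know is that of \cite{joowasteful}. It builds an auxiliary `popularity matroid' from $\triangle$-systems of circuits, uses Fodor's lemma to control a recursively defined set of bad edges, and follows the fundamental circuits through transfinitely many base exchanges. The proof given here needs none of these steps and uses only the basic properties of finitary matroids.

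The idea is as follows. Suppose that $r(M/I)$ is infinite, and call a set small if its size is at most $r(M/I)$. Let $R(Y)$ be the set of edges that alternating walks can reach when the edges in $Y$ are forbidden. By minimizing finite ranks, we find a small $Z$ such that $R(Y)\cup(I\setminus Z)$ spans $R(Z)$ in $M$ for \emph{every} small $Y\supseteq Z$. We then augment $I\setminus Z$ greedily, forbidding countably many further edges after each step. The process stops while the forbidden set $Y$ is still small. At that point $R(Y)$ is spanned, hence so is $R(Z)$, and this gives a hindrance.

From \cite[Section 4]{joowasteful} we keep the extension of $I$ to two fixed bases and the greedy sequence of augmentations whose length is bounded by a rank. A single augmentation is the classical shortest path argument of Edmonds and Lawler \cite{edmonds,lawler}, and $Z$ is obtained by the usual L\"owenheim--Skolem type closure. The new ingredients are Lemma \ref{lem: key}, which takes over the role of popularity, and the use of closed forbidden sets, which lets us work with the original fundamental circuits throughout.

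Section \ref{sec: notation} fixes the terminology. Section \ref{sec: prep} contains three lemmas, and Section \ref{sec: proof} derives Theorem \ref{thm: main} from them.

\section{Notation and Preliminaries}\label{sec: notation}
\subsection{Set theory}
We write $\boldsymbol{X\triangle Y}$ for the symmetric difference, and $\boldsymbol{X+x}$ and $\boldsymbol{X-x}$ for $X\cup\{x\}$ and $X\setminus\{x\}$. The successor of a cardinal $\lambda$ is $\boldsymbol{\lambda^+}$. Apart from transfinite recursion, we need only two facts about an infinite cardinal $\lambda$: a union of at most $\lambda$ sets of size at most $\lambda$ has size at most $\lambda$, and such a set has at most $\lambda$ finite subsets.

\subsection{Matroids}
All matroids are \emph{finitary}, that is, a set is independent whenever all its finite subsets are. The elements of the ground set $E$ are called \emph{edges}. A set $X$ \emph{spans} an edge $x$ in $M$ if $x\in X$ or $X+x$ includes a circuit through $x$. Circuits are finite, so a finite subset of $X$ then spans $x$ as well. The set of edges spanned by $X$ is $\boldsymbol{\spn_M(X)}$, and $\spn_M$ is a closure operator. The \emph{rank} $\boldsymbol{r(M)}$ is the common size of the bases.

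In the \emph{contraction} $\boldsymbol{M/X}$, a set $S\subseteq E\setminus X$ is independent iff it meets no $M$-circuit included in $X\cup S$. It spans an edge $x\notin X$ in $M/X$ iff $X\cup S$ spans $x$ in $M$. We set $\boldsymbol{M.X}:=M/(E\setminus X)$.

For a base $B$ and an edge $x$, let $\boldsymbol{G_M(x,B)}$ be the smallest subset of $B$ that spans $x$. This set is finite, and it equals $\{x\}$ if $x\in B$. An edge $y\in B$ belongs to it iff $B-y$ does not span $x$. We will repeatedly use the following form of the orthogonality of circuits and cocircuits.

\begin{observation}\label{obs: one}
Let $B$ be a base of $M$ and $y\in B$. No circuit $C$ of $M$ has exactly one edge $z$ with $y\in G_M(z,B)$.
\end{observation}
\begin{proof}
Otherwise $B-y$ spans $C-z$ without spanning $z$.
\end{proof}

\section{Preparations}\label{sec: prep}
Fix matroids $M$ and $N$ on $E$ and a common independent set $I$. Extend $I$ to a base $\boldsymbol{B_M}$ of $M$ and to a base $\boldsymbol{B_N}$ of $N$, and put $\boldsymbol{m(x)}:=G_M(x,B_M)$ and $\boldsymbol{n(x)}:=G_N(x,B_N)$.

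\subsection{Closed sets and reachable edges}
A set $Y\subseteq E$ is \emph{closed} if $m(x)\cup n(x)\subseteq Y$ for every $x\in Y$. Unions of closed sets are closed, and each finite set is included in a countable closed set. Since $m(z)=n(z)=\{z\}$ for $z\in I$, every closed $Y$ satisfies
\begin{equation}\label{eq: closed}
m(z)\cup n(z)\subseteq Y+z\qquad\text{for all } z\in Y\cup I.
\end{equation}

\begin{definition}
For $Y\subseteq E$, a \emph{$Y$-walk} is a sequence $y_0,x_0,y_1,x_1,\dots,y_k,x_k$ of not necessarily distinct edges, with $k\geq0$, such that
\[
y_0\in n(x_0)\setminus(I\cup Y)\quad\text{and}\quad y_i\in m(x_{i-1})\cap n(x_i)\cap(I\setminus Y)\ \text{ for }1\leq i\leq k.
\]
Let $\boldsymbol{R(Y)}$ be the set of the last terms of $Y$-walks.
\end{definition}

Clearly, $R(Y)$ can only shrink as $Y$ grows. If $Y$ is closed, then $R(Y)\cap Y=\emptyset$, because $y_k\in n(x_k)\setminus Y$.

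\begin{observation}\label{obs: reach}
For every $Y\subseteq E$ and $x\in E$:
\begin{enumerate}[label=(\alph*)]
\item\label{item: in} if $x\in R(Y)$, then $m(x)\cap(I\setminus Y)\subseteq R(Y)$;
\item\label{item: out} if $x\notin R(Y)$, then $n(x)\subseteq Y\cup(I\setminus R(Y))$.
\end{enumerate}
\end{observation}
\begin{proof}
If $y\in m(x)\cap(I\setminus Y)$, then a $Y$-walk ending in $x$ can be continued by $y,y$. This proves \ref{item: in}. For \ref{item: out}, let $y\in n(x)\setminus Y$. If $y\notin I$, then $y,x$ is a $Y$-walk. If $y\in I\cap R(Y)$, then a $Y$-walk ending in $y$ has $y_k\in n(y)=\{y\}$, so its last term can be replaced by $x$. Both cases contradict $x\notin R(Y)$.
\end{proof}

The next lemma tells us what to aim for.

\begin{lemma}\label{lem: hindrance}
Let $Z$ be closed and $R:=R(Z)$. Suppose that $H\subseteq E\setminus Z$ agrees with $I\setminus Z$ outside $R$, spans $R$ in $M$, and is independent but not spanning in $N/Z$. Then $H\cap R$ is an $(M,N)$-hindrance.
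\end{lemma}
\begin{proof}
Let $y\in H\setminus R\subseteq I\setminus Z$. By Observation \ref{obs: reach}\ref{item: in}, the only $z\in R\cup H$ with $y\in m(z)$ is $y$ itself. By Observation \ref{obs: one}, no $M$-circuit included in $R\cup H$ contains $y$. Hence $H\cap R$ already spans $R$ in $M$.

By Observation \ref{obs: reach}\ref{item: out}, the set $E\setminus R$ is spanned in $N$ by its subset $Z\cup(I\setminus R)=Z\cup(H\setminus R)$. Thus $H\cap R$ is independent but not spanning in $N.R$. Both properties persist if fewer edges are contracted, so they hold in $N.\spn_M(H\cap R)$.
\end{proof}

\subsection{A single augmentation}
The following version of the augmenting path argument places no condition on the part of $H$ inside the forbidden set.

\begin{lemma}\label{lem: augment}
Let $Y$ be closed and let $H\subseteq E$ satisfy $H\setminus Y=I\setminus Y$. If $H$ does not span $R(Y)$ in $M$, then there is a finite $P\subseteq R(Y)$ such that
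\begin{enumerate}[label=(\roman*)]
\item\label{item: size} $|P\setminus I|=|P\cap I|+1$;
\item\label{item: M} $\spn_M(H)\subsetneq\spn_M(H\triangle P)$;
\item\label{item: N} $(H\triangle P)\setminus Y$ is independent in $N/Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a shortest $Y$-walk $y_0,x_0,\dots,y_k,x_k$ with $x_k\notin\spn_M(H)$. Then $H$ spans $x_0,\dots,x_{k-1}$ in $M$. Moreover,
\begin{equation}\label{eq: shortcut}
y_j\notin m(x_{i-1})\ \text{ for }1\leq i<j,\qquad\text{and}\qquad y_i\notin n(x_j)\ \text{ for }0\leq i<j,
\end{equation}
since otherwise we could omit the terms between the two edges in question. As $y_i\in n(x_i)$, it follows that the $x_i$ are pairwise distinct and so are the $y_i$.

No $x_i$ lies in $Y$, because $x_i\in R(Y)$. No $x_i$ lies in $I$ either: otherwise $x_i\in H$, so $i<k$, and $m(x_i)=n(x_i)=\{x_i\}$ gives $y_i=y_{i+1}$. Put
\[
P:=\{x_0,\dots,x_k\}\cup\{y_1,\dots,y_k\}.
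\]
Then \ref{item: size} holds, and $P\subseteq R(Y)$ by Observation \ref{obs: reach}\ref{item: in}. The set $H':=H\triangle P$ arises from $H$ by adding $x_0,\dots,x_k$ and removing $y_1,\dots,y_k$.

To prove \ref{item: M}, let $1\leq i\leq k$ and take an $M$-circuit $C$ with $x_{i-1}\in C\subseteq H+x_{i-1}$. For $1\leq j\leq k$, the only $z\in H$ with $y_j\in m(z)$ is $y_j$, by \eqref{eq: closed}. Observation \ref{obs: one} therefore shows that $y_j\in C$ iff $y_j\in m(x_{i-1})$. Thus $C$ contains $y_i$ and, by \eqref{eq: shortcut}, no $y_j$ with $j>i$. So $H'\cup\{y_1,\dots,y_{i-1}\}$ spans $y_i$ in $M$. By induction, $H'$ spans $y_1,\dots,y_k$ and hence $H$. It also contains $x_k\notin\spn_M(H)$.

If \ref{item: N} fails, then some $N$-circuit $C\subseteq Y\cup H'$ is not included in $Y$. If $C$ contains no $x_i$, then $C\subseteq Y\cup I$, and by \eqref{eq: closed} any $y\in C\setminus Y$ is the only $z\in C$ with $y\in n(z)$. Otherwise let $i$ be least with $x_i\in C$. By \eqref{eq: shortcut}, $y_i\notin n(x_j)$ for $j>i$. By \eqref{eq: closed}, $y_i\notin n(z)$ for $z\in C\cap(Y\cup I)$, since $y_i\notin Y\cup(I\cap H')$. So $x_i$ is the only $z\in C$ with $y_i\in n(z)$. Both cases contradict Observation \ref{obs: one}.
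\end{proof}

\subsection{A key lemma}
Suppose in this subsection that $\boldsymbol{\lambda}:=r(M/I)=|B_M\setminus I|$ is infinite. A set is \emph{small} if it has size at most $\lambda$.

\begin{lemma}\label{lem: key}
There is a small closed set $Z\supseteq B_M\setminus I$ such that for every small $Y$ with $Z\subseteq Y\subseteq E$,
\[
R(Z)\subseteq\spn_M\bigl(R(Y)\cup(I\setminus Z)\bigr).
\]
\end{lemma}
\begin{proof}
For a finite $F\subseteq B_M$ and a small $Y\subseteq E$, let
\[
R_F(Y):=\{x\in R(Y)\setminus B_M:\ m(x)\cap Y\subseteq F\}.
\]
This set can only shrink as $Y$ grows. The matroid $M_F:=M/(B_M\setminus F)$ has finite rank $|F|$. Choose a small $Y_F$ for which the rank of $R_F(Y_F)$ in $M_F$ is minimum.

Start with $B_M\setminus I$ and repeat the following $\omega$ times: add $m(x)\cup n(x)$ for each $x$ in the current set, and add $Y_F$ for each finite $F\subseteq B_M$ included in the current set. The union $Z$ is small and closed, and $Y_F\subseteq Z$ for every finite $F\subseteq B_M\cap Z$. Note that $B_M\setminus Z=I\setminus Z$.

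Let $Y\supseteq Z$ be small and let $x\in R(Z)$. We may assume that $x\notin R(Y)\cup(I\setminus Z)$. Since $x\notin Z$, this gives $x\notin B_M$. For $F:=m(x)\cap Z$ we have
\[
x\in R_F(Z)\quad\text{and}\quad R_F(Y)\subseteq R_F(Z)\subseteq R_F(Y_F).
\]
By the choice of $Y_F$, these three sets have the same finite rank in $M_F$. Hence $R_F(Y)$ spans $x$ in $M_F$, that is, there is an $M$-circuit $C$ through $x$ with
\[
C-x\subseteq R_F(Y)\cup(B_M\setminus F).
\]
Let $y\in(B_M\cap Z)\setminus F$. Every $z\in C\setminus B_M$ lies in $R_F(Z)$, so $y\notin m(z)$. Also $y\notin m(z)=\{z\}$ for $z\in B_M-y$. Thus $y\notin C$ by Observation \ref{obs: one}. It follows that $C-x\subseteq R(Y)\cup(B_M\setminus Z)=R(Y)\cup(I\setminus Z)$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}
Let $I$ be a common independent set with $r(M/I)<r(N/I)$.

\subsection{The finite case}
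Suppose that $r(M/I)$ is finite, and choose $I$ with this rank as small as possible subject to $r(M/I)<r(N/I)$. If $I$ spans $R(\emptyset)$ in $M$, then Lemma \ref{lem: hindrance} with $Z=\emptyset$ and $H=I$ provides a hindrance.

Otherwise apply Lemma \ref{lem: augment} with $Y=\emptyset$ and $H=I$. The set $I':=I\triangle P$ is independent in $N$ by \ref{item: N}. In $M/(I\cap I')$, the set $I'\setminus I$ has rank greater than $|I\setminus I'|$ by \ref{item: M}, and it has size $|I\setminus I'|+1$ by \ref{item: size}. So $I'$ is independent in $M$ too. Comparing both sets with $I\cap I'$, we get $r(M/I')+1=r(M/I)$ and $r(N/I')+1=r(N/I)$. This contradicts the choice of $I$.

\subsection{Construction of a hindrance in the infinite case}
Suppose that $\lambda=r(M/I)$ is infinite, and take $Z$ from Lemma \ref{lem: key}. By recursion on $\alpha<\lambda^+$ we define increasing small closed sets $Y_\alpha$ and finite sets $P_\alpha\subseteq R(Y_\alpha)\cap Y_{\alpha+1}$. We start with $Y_0:=Z$, and at limit stages $Y_\alpha$ is the union of its predecessors. At stage $\alpha$, put
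\[
\boldsymbol{H_\alpha}:=(I\setminus Z)\,\triangle\bigcup_{\beta<\alpha}P_\beta.
\]
Then $H_\alpha\setminus Y_\alpha=I\setminus Y_\alpha$. If $H_\alpha$ spans $R(Y_\alpha)$ in $M$, we stop.

Otherwise let $P_\alpha$ be given by Lemma \ref{lem: augment} for $Y_\alpha$ and $H_\alpha$. It avoids $Y_\alpha$ and hence all earlier $P_\beta$, so $H_{\alpha+1}=H_\alpha\triangle P_\alpha$. By \ref{item: M}, $H_{\alpha+1}$ spans $P_\alpha\subseteq H_\alpha\cup H_{\alpha+1}$ in $M$, and so does a finite $S_\alpha\subseteq H_{\alpha+1}$. Let $Y_{\alpha+1}$ be a small closed set including $Y_\alpha\cup P_\alpha\cup S_\alpha$.

Since no $P_\gamma$ with $\gamma\geq\alpha$ meets $Y_\alpha$, we have
\begin{equation}\label{eq: frozen}
H_\gamma\cap Y_\alpha=H_\alpha\cap Y_\alpha\qquad\text{whenever }\alpha\leq\gamma.
\end{equation}
In particular, every $H_\gamma$ avoids $Z$.

\begin{claim}\label{clm: invariant}
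Each $H_\alpha$ spans $(I\setminus Z)\cup\bigcup_{\beta<\alpha}P_\beta$ in $M$ and is independent in $N/Z$.
\end{claim}
\begin{proof}
For $\beta<\alpha$ we have $S_\beta\subseteq H_{\beta+1}\cap Y_{\beta+1}\subseteq H_\alpha$ by \eqref{eq: frozen}, so $H_\alpha$ spans $P_\beta$. The remaining edges of $I\setminus Z$ belong to $H_\alpha$.

Independence follows by induction. The set $H_0\subseteq B_N\setminus Z$ is independent in $N/Z$ because $B_N\cap Z$ spans the closed set $Z$ in $N$. At a successor stage, $H_{\alpha+1}\cap Y_\alpha=H_\alpha\cap Y_\alpha$ is independent in $N/Z$, and $H_{\alpha+1}\setminus Y_\alpha$ is independent in $N/Y_\alpha$ by \ref{item: N}. Hence their union is independent in $N/Z$. At a limit stage, each finite subset of $H_\alpha$ is included in an earlier $H_\beta$, since the sets $P_\beta$ are pairwise disjoint.
\end{proof}

\begin{claim}
The recursion stops at some $\xi<\lambda^+$.
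\end{claim}
\begin{proof}
If not, use \ref{item: M} to pick $e_\alpha\in P_\alpha\setminus\spn_M(H_\alpha)$ for each $\alpha<\lambda^+$. By Claim \ref{clm: invariant}, $e_\alpha$ is not spanned in $M$ by $(I\setminus Z)\cup\{e_\beta:\ \beta<\alpha\}$. So these edges form an independent set of size $\lambda^+$ in $M/(I\setminus Z)$. But this matroid has the small base $B_M\cap Z$.
\end{proof}

Put $H:=H_\xi$. It agrees with $I\setminus Z$ outside $R(Z)$, because $P_\alpha\subseteq R(Y_\alpha)\subseteq R(Z)$ for all $\alpha<\xi$. In $M$, it spans $R(Y_\xi)$ by the stopping rule and $I\setminus Z$ by Claim \ref{clm: invariant}. As $Y_\xi$ is small, Lemma \ref{lem: key} shows that $H$ spans $R(Z)$ in $M$. In $N/Z$, the set $H$ is independent by Claim \ref{clm: invariant}. It is not spanning there, because $H\cup Z\subseteq I\cup Y_\xi$ and $|Y_\xi|\leq\lambda<r(N/I)$. By Lemma \ref{lem: hindrance}, $H\cap R(Z)$ is an $(M,N)$-hindrance, and Theorem \ref{thm: main} is proved. \qed

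\end{document}
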